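\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qp}{\mathbb Q_{\geq 0}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\quo}{quo}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Automatic sets of rational numbers]{Undecidable problems on automatic sets of rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a set of pairs of integers whose $q$-ary expansions are recognized by a finite automaton, and let $\rho_R(r)$ count the pairs $(x,y)\in R$ with $x/y=r$. Rowland and Shallit asked whether one can decide if $\rho_R(r)$ is infinite for some $r$, for infinitely many $r$, or for every $r$ that is represented at all. We show that the three problems are undecidable in every base, and so is the question whether $R$ represents all nonnegative rationals. We also prove that for any fixed polynomial $p$ of degree at least $2$ with positive leading coefficient, it is undecidable whether an automatic set contains a number $n$ together with $p(n)$.
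\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\geq 2$. A subset of $\N=\{0,1,2,\dots\}$ is called \textit{automatic} if the $q$-ary expansions of its elements form a regular language. The same definition applies to subsets of $\N^2$, where the two expansions are read in parallel and the shorter one is padded with leading zeros. In decision problems, such sets are always given by finite automata. For an automatic relation $R\subseteq\N\times(\N\setminus\{0\})$ and $r\in\Qp$ we write
$$\quo(R)=\{x/y:\ (x,y)\in R\},\qquad \rho_R(r)=\#\{(x,y)\in R:\ x/y=r\}.$$
The sets $\quo(R)$ are the \textit{automatic sets of rational numbers}. They appear in the work of L.~Schaeffer and J.~Shallit~\cite{SS12} on critical exponents, and they cover several older problems about digits. For instance, J.~H.~Loxton and A.~J.~van der Poorten~\cite{LP87} proved that every odd integer is a quotient of two integers written in base $4$ with the digits $0,1,-1$. Further examples are collected in~\cite{BMRS22}.

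First-order statements about automatic sets that involve only addition are decidable~\cite{BHMV94}. Much less is known about quotients. E.~Rowland and J.~Shallit~\cite{RS15} gave algorithms that decide whether $\quo(R)$ is infinite and whether $\quo(R)=\N$. In the other direction, J.~Endrullis, J.~Shallit and T.~Smith~\cite{ESS17} showed that no algorithm decides whether $\quo(R)$ contains a power of $q$. Since the fractions $x/y$ need not be reduced, one rational number can have many representations in $R$. Rowland and Shallit~\cite[Section~7]{RS15} asked which of the following questions are decidable.
\begin{itemize}
\item[(Q1)] Is $\rho_R(r)=\infty$ for some $r$?
\item[(Q2)] Is $\rho_R(r)=\infty$ for infinitely many $r$?
\item[(Q3)] Is $\rho_R(r)=\infty$ for all $r\in\quo(R)$?
\end{itemize}
Our main purpose is to show that none of them is. We also locate each question in the arithmetical hierarchy. Completeness refers to many-one reductions, and all results hold for every fixed base $q\geq2$.

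\begin{theo}\label{thm:some}
Question {\rm(Q1)} is $\Sigma^0_1$-complete and question {\rm(Q2)} is $\Pi^0_2$-complete. In particular, both are undecidable.
\end{theo}

The proof is in Section~\ref{sec:some}. The reduction in~\cite{ESS17} only has to control the quotients that are powers of $q$. Here we must also exclude that some other rational number has infinitely many representations by accident. We do this with an integrality criterion for fractions with small digits (Lemma~\ref{lem:integer}).

\begin{theo}\label{thm:all}
Question {\rm(Q3)} is $\Pi^0_1$-complete, and hence undecidable.
\end{theo}

The relations constructed for Theorems~\ref{thm:some} and~\ref{thm:all} contain no pair with both entries divisible by $q$. The results are therefore not caused by the trivial representations $(q^jx,q^jy)$.

In view of the algorithm for $\quo(R)=\N$, one could hope to decide whether two automatic sets of rational numbers coincide. This is impossible even if one of them is $\Qp$.

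\begin{theo}\label{thm:equal}
The question whether $\quo(R)=\Qp$ is $\Pi^0_1$-complete. Consequently, so are the questions whether $\quo(R)=\quo(R')$ and whether $\quo(R)\subseteq\quo(R')$.
\end{theo}

Theorems~\ref{thm:all} and~\ref{thm:equal} come from one construction, which we give in Section~\ref{sec:all}.

So far the automaton reads two numbers in parallel. Undecidability persists when each number is read on its own, as in the problem of Loxton and van der Poorten.

\begin{theo}\label{thm:products}
The following questions are $\Pi^0_1$-complete.
\begin{itemize}
\item[(i)] Given automatic sets $\cC,\cD$ of positive integers, is every positive integer of the form $c/D$ with $c\in\cC$ and $D\in\cD$?
\item[(ii)] Is a given automatic set closed under multiplication?
\end{itemize}
\end{theo}

This is shown in Section~\ref{sec:products}. Finally, in Section~\ref{sec:poly} we treat a problem with a single unknown.

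\begin{theo}\label{thm:poly}
Fix a polynomial $p\in\Z[x]$ of degree $d\geq2$ whose leading coefficient is positive. Then the question whether a given automatic set $\cS$ contains an element $n$ with $p(n)\in\cS$ is $\Sigma^0_1$-complete.
\end{theo}

For $d\leq1$ this question is decidable by~\cite{BHMV94}, so the condition on the degree is sharp. We do not settle two neighbouring problems, namely whether one can decide if $\quo(R)$ contains an integer~\cite{RS15}, and if an automatic set contains a square~\cite{ESS17}. For $p(n)=n^2$, Theorem~\ref{thm:poly} answers the variant of the latter in which the automaton also has to accept the square root.

\section{Proof of Theorem~\ref{thm:some}}\label{sec:some}

We use the following standard facts~\cite{AS03,BHMV94}. Automatic sets and relations are effectively closed under first-order definitions with addition. Moreover, the bases $q$ and $q^k$ give the same automatic sets, again effectively. In particular, $\{(x,y)\in R: x=ry\}$ is effectively automatic for each $r\in\Qp$, so that $\rho_R(r)\in\N\cup\{\infty\}$ can be computed from $R$ and $r$. It follows that all questions in Theorems~\ref{thm:some}--\ref{thm:poly} belong to the stated classes. Only hardness remains to be proved.

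By a \textit{machine} we mean a deterministic Turing machine with a one-sided tape that is initially blank. We require that it runs forever, never falls off the left end, eventually visits every cell, and writes a nonblank symbol at each step. One state, different from the initial state, is called the \textit{signal state}. From a program for a recursively enumerable set one can construct a machine that is in the signal state exactly once for each element of the set. Hence it is $\Sigma^0_1$-complete whether a machine signals at least once, and $\Pi^0_2$-complete whether it signals infinitely often (see~\cite[Chapter~IV]{So87}). All constructions below are effective in the machine.

Let $\Delta$ consist of the tape symbols and of the pairs (state, tape symbol). A \textit{configuration} is a word over $\Delta$ with exactly one letter of the second kind. We write $u\vdash v$ if $u,v$ are configurations of the same length and $v$ arises from $u$ by one step, in which the head stays inside the word. The \textit{initial} configurations are the words in $\sigma\beta^*$, where $\beta$ is the blank and $\sigma$ is the pair (initial state, $\beta$). A configuration is \textit{final} if its state is the signal state and it does not contain the letter $\beta$. Put $\Gamma=\Delta\cup\{\#\}$ and $\Gamma_0=\Gamma\cup\{0\}$. A \textit{table of width $n$} is a word
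$$w=\#u_0\,\#u_1\cdots\#u_t,\qquad u_0\vdash u_1\vdash\dots\vdash u_t,\qquad |u_i|=n-1,$$
with $u_0$ initial and $u_t$ final. Necessarily $t\geq1$, and $n-1$ is the number of cells visited up to time $t$. The tables therefore correspond bijectively to the moments at which the machine signals.

For words $u,v$ of equal length, $u\times v$ is the word of pairs with \textit{upper track} $u$ and \textit{lower track} $v$. We abbreviate the pair $(0,0)$ to $0$. For $n\geq1$, a finite word $w$ and an infinite word $a$ over $\Gamma_0$, put
$$\langle w,n\rangle=w0^n\times0^nw,\qquad \langle a,n\rangle=a\times0^na.$$
As in~\cite[Section~3]{ESS17}, a computation can be checked by comparing it with its own shift. Let $G$ be the set of words $F_0F_1\cdots F_{t+1}$ with $t\geq1$, where
\begin{itemize}
\item $F_0$ has the form $\#u\times0^{|u|+1}$ with $u$ initial,
\item each of $F_1,\dots,F_t$ has the form $\#v\times\#u$ with $u\vdash v$,
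\item $F_{t+1}$ has the form $0^{|u|+1}\times\#u$ with $u$ final.
\end{itemize}
No relation between different factors is imposed. Since one step changes a configuration only around the head, $G$ is regular. Its words begin with $(\#,0)$, contain $(\#,\#)$, and do not contain the letter $0$. Let $G'$ be the regular set of all prefixes of words in $G0^*$.

\begin{lem}\label{lem:table}
Let $n\geq1$. If $w$ is a table of width $n$, then $\langle w,n\rangle\in G$. Conversely, let $a$ be an infinite word over $\Gamma_0$ that begins with $\#$. If all prefixes of $\langle a,n\rangle$ lie in $G'$, then $a=w0^\omega$ for a table $w$ of width $n$.
\end{lem}

\begin{proof}
The first claim is immediate from the definitions. For the second, write $a=b_0b_1b_2\cdots$ with $|b_i|=n$ and put $b_{-1}=0^n$. Choose $\tau\geq1$ such that the machine has visited $n$ cells by time $\tau$. By assumption, the first $(\tau+1)n+1$ letters of $\langle a,n\rangle$ agree with those of some word $F_0\cdots F_{t+1}0^\omega$ as above. We claim that
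\begin{equation}\label{blocks}
F_i=b_i\times b_{i-1}\qquad\text{for }0\leq i\leq\min(\tau,t+1).
\end{equation}
The factor $F_0$ ends just before the first $\#$ of the lower track, which is letter number $n+1$. This gives the case $i=0$. Now let $i\geq1$ and assume~\eqref{blocks} for smaller indices. Then $b_{i-1}\in\#\Delta^*$, and $F_i$ starts at letter number $in+1$. The upper track of $F_i$ starts with $\#$ or $0$, hence so does $b_i$. The next letter of the lower track that is not in $\Delta$ is therefore letter number $(i+1)n+1$. Since $F_i$ ends just before that letter, \eqref{blocks} follows.

For $i\leq\min(\tau,t)$ we obtain $b_i=\#u_i$, where $u_0$ is initial and $u_0\vdash u_1\vdash\cdots$. These configurations have length $n-1$, so $t<\tau$ by the choice of $\tau$. Thus~\eqref{blocks} also holds for $i=t+1$. It shows that $w=b_0\cdots b_t$ is a table, that $b_{t+1}=0^n$, and that letter number $(t+2)n+1$ of $\langle a,n\rangle$ is $0$. In a word of $G'$ the letter $0$ is followed only by zeros. Hence $a=w0^\omega$.
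\end{proof}

We now pass from words to integers. Identify the letters of $\Gamma$ with distinct positive integers that are congruent to $1$ modulo $q$, and let $g$ be the largest of them. Let $Q$ be a power of $q$ with
\begin{equation}\label{delta}
\delta:=\frac{g}{Q-1}<\frac13,
\end{equation}
and put $T=Q^2$. We denote by $[v]$ the integer with $T$-ary expansion $v$, most significant digit first. A pair $(b,b')\in\Gamma_0^2$ is identified with the $T$-ary digit $Qb+b'$. Put $D_n=QT^n+1$. Then
\begin{equation}\label{product}
[w]\,D_n=Q\,[w0^n]+[0^nw]=[\langle w,n\rangle].
\end{equation}
The two summands occupy different $Q$-ary positions, so the product displays both $w$ and its shift. In decimal notation, $10203\cdot1001=10\,21\,32\,03$ is an identity of this kind. The sets
$$\cA=\{[w]: w\in\#\Gamma^*\},\qquad \cD=\{D_n: n\geq1\},\qquad \cG=\{[v]: v\in G\}$$
are automatic, and all their elements are congruent to $1$ modulo $q$.

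\begin{prop}\label{prop:product}
Let $w\in\#\Gamma^*$ and $n\geq1$. Then $[w]D_n\in\cG$ if and only if $\langle w,n\rangle\in G$, and this holds if and only if $w$ is a table of width $n$.
\end{prop}

\begin{proof}
The first equivalence follows from~\eqref{product}, since none of the words involved has a leading zero. For the second, apply Lemma~\ref{lem:table} with $a=w0^\omega$.
\end{proof}

The next lemma rules out accidental families of representations. We write $\{\xi\}$ for the fractional part of $\xi$.

\begin{lem}\label{lem:integer}
Let $r\in\Qp$. Suppose that for infinitely many pairs of integers $e>f\geq1$ the number
$$x=r\,(Q^e+Q^f+1)$$
is an integer whose $Q$-ary digits are all at most $g$. Then $r$ is an integer.
\end{lem}

\begin{proof}
Each such $x$ satisfies $\{x/Q^j\}\leq\delta$ for all $j\geq0$. We show that one of the numbers $r'=r$ and $r'=-r$ satisfies
\begin{equation}\label{orbit}
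\{r'Q^i\}\leq\delta\qquad\text{for all }i\geq0.
\end{equation}
At least one of $e-f$ and $f$ is unbounded on the given pairs.

\begin{itemize}
\item[(1)] Let $e-f$ be unbounded and fix $i$. Along a sequence of pairs with $e-f\to\infty$ we have $x/Q^{e-i}\to rQ^i$. The set $\Z+[0,\delta]$ is closed, so~\eqref{orbit} holds with $r'=r$.

\item[(2)] Let $f$ be unbounded and write $r=A/B$ in lowest terms. As $B$ divides $Q^e+Q^f+1$, it is coprime to $Q$. Fix $i$, and choose $j$ with $Q^j>A$ and $Q^{i+j}\equiv1\pmod B$. Take a pair with $f\geq j$ and let $x'$ be the least nonnegative residue of $x$ modulo $Q^j$. Then $Bx'=A+mQ^j$ for an integer $m$. From $0\leq x'\leq\delta Q^j$ and $0\leq A<Q^j$ we get $0\leq m\leq\delta B$. Multiplication by $Q^i$ gives $m\equiv-AQ^i\pmod B$. So~\eqref{orbit} holds with $r'=-r$.
\end{itemize}

For any of the given pairs, $\{r'Q^e\}+\{r'Q^f\}+\{r'\}$ is an integer. By~\eqref{orbit} and~\eqref{delta} it is less than $1$. Therefore $\{r'\}=0$.
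\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:some}]
Consider
$$R=\{(T^Mb+c,\;T^M+D):\ b\in\cA,\ c\in\cG,\ D\in\cD,\ M\geq1,\ D<c<T^M\}.$$
In base $T$, such a pair is written as the expansion of $(b,1)$, followed by any number of pairs of zeros and by the expansion of $(c,D)$. Hence $R$ is automatic. We claim that
\begin{equation}\label{infreps}
\{r:\ \rho_R(r)=\infty\}=\{[w]:\ w\text{ is a table}\}.
\end{equation}

If $w$ is a table of width $n$, we take $b=[w]$, $D=D_n$ and $c=bD$. By Proposition~\ref{prop:product}, every large $M$ gives a representation of $[w]$.

Conversely, let $\rho_R(r)=\infty$. The denominators in $R$ have the form $Q^{2M}+Q^{2n+1}+1$ with $2M>2n+1$, and all $Q$-ary digits of the numerators are at most $g$. By Lemma~\ref{lem:integer}, $r$ is an integer. In a representation of $r$ with $D=D_n$ we therefore have
\begin{equation}\label{repr}
T^Mb+c=T^Mr+rD_n,\qquad c\equiv rQT^n+r\pmod{T^M}.
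\end{equation}
Suppose that $T^{n-1}>r$. Since $M>n$, the digit of $T^{n-1}$ in $c$ is then zero, while $c>D_n>T^n$. This is impossible, because the words of $G$ do not contain the letter $0$. So $n$ is bounded on the representations of $r$, and hence $M$ is unbounded. For a representation with $T^M>rD_n$, equation~\eqref{repr} gives $b=r$ and $c=bD_n$. By Proposition~\ref{prop:product}, $r=[w]$ for a table $w$. This proves~\eqref{infreps}.

Thus (Q1) has a positive answer for $R$ exactly when the machine signals at least once, and (Q2) has a positive answer exactly when it signals infinitely often.
\end{proof}

\section{Proof of Theorems~\ref{thm:all} and~\ref{thm:equal}}\label{sec:all}

We keep the notation of Section~\ref{sec:some}. This time we represent the words that are \textit{not} tables, a device that goes back to Hartmanis~\cite{Ha67} in the case of context-free languages. An error in a table is visible in a finite prefix, so it persists on a whole interval of real numbers. We first show how to represent all rationals in a union of such intervals. For $x\geq0$ and $y\geq1$ put
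$$I(x,y)=\left(\frac{x}{y+1},\;\frac{x+1}{y}\right).$$

\begin{lem}\label{lem:intervals}
Let $J\subseteq\N\times(\N\setminus\{0\})$ be automatic. Let $J^+$ consist of the pairs
$$(q^sx+x',\;q^sy+y'),\qquad (x,y)\in J,\quad s\geq1,\quad 0<x',y'<q^s,$$
in which $x'$ and $y'$ are not both divisible by $q$. Then $J^+$ is automatic,
$$\quo(J^+)=\Qp\cap\bigcup_{(x,y)\in J}I(x,y),$$
and $\rho_{J^+}(r)=\infty$ for all $r\in\quo(J^+)$.
\end{lem}

\begin{proof}
The expansions of the pairs in $J^+$ arise from those of $J$ by appending any word of pairs of digits that has a nonzero digit on each track and does not end in $(0,0)$. So $J^+$ is automatic.

The interval $I(x,y)$ is the set of ratios $\xi/\eta$ with $(\xi,\eta)$ in the open square $(x,x+1)\times(y,y+1)$. This gives one inclusion. Conversely, let $A/B\in I(x,y)$ be in lowest terms. Then $(tA,tB)$ lies in the square for all real $t$ in some interval $(t_0,t_1)$. For every large $s$ there is an integer $t\in(q^st_0,q^st_1)$ coprime to $q$, and then $(tA,tB)\in J^+$. As $tB>q^s$, we obtain infinitely many pairs.
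\end{proof}

For a word $a=a_1a_2\cdots$ of $T$-ary digits we write $0.a=\sum_i a_iT^{-i}$. Let $\alpha_\infty$ be the rational number $0.\#\sigma\beta\beta\beta\cdots$.

\begin{prop}\label{prop:cover}
One can construct an automatic relation $J$ with the following property. A number $\alpha\in(0,1)\setminus\{\alpha_\infty\}$ lies in none of the intervals $I(x,y)$ with $(x,y)\in J$ if and only if $\alpha=0.w$ for a table $w$.
\end{prop}

\begin{proof}
Let $K$ be the set of prefixes of words in $\#\sigma\beta^*\#\Gamma_0^*$. Let $H$ be the set of words over $\Gamma_0^2$ that begin with $(\#,0)$ and in which the second $\#$ of the upper track and the first $\#$ of the lower track exist and are at the same place. Both languages are regular. We take $J=J_1\cup J_2$, where
\begin{align*}
J_1&=\{([v],T^{|v|}):\ v\in\{0,\dots,T-1\}^*\setminus K\},\\
J_2&=\{([v],T^jD_n):\ v\in H\setminus G',\ j\geq1,\ n\geq1\}.
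\end{align*}
The relation $J_1$ is clearly automatic, and $J_2$ is a Cartesian product of two automatic sets.

We make two observations. First,
\begin{equation}\label{member}
\alpha\in I(x,y)\quad\Longleftrightarrow\quad y\alpha-1<x<y\alpha+\alpha.
\end{equation}
In particular, $\alpha\in I(\lfloor y\alpha\rfloor,y)$ whenever $\alpha>0$. Second, if $\alpha=0.a$ with an infinite word $a$ over $\Gamma_0$, then as in~\eqref{product} we have
\begin{equation}\label{realproduct}
T^jD_n\,\alpha=T^{n+j}\cdot0.\langle a,n\rangle.
\end{equation}
Hence $\lfloor T^jD_n\alpha\rfloor=[v]$, where $v$ is the prefix of $\langle a,n\rangle$ of length $n+j$.

Let $w$ be a table, $a=w0^\omega$ and $\alpha=0.a$. Suppose that $\alpha\in I(x,y)$ for some $(x,y)\in J$, with $x=[v]$ as in the definition of $J$. All $Q$-ary digits of $\alpha$ are at most $g$, and by~\eqref{realproduct} the same holds for $y\alpha$. So $\{y\alpha\}+\alpha\leq2\delta<1$, and~\eqref{member} forces $x=\lfloor y\alpha\rfloor$. If $(x,y)\in J_1$, it follows that $v$ is a prefix of $a$. Then $v\in K$, a contradiction. If $(x,y)\in J_2$ and $y=T^jD_n$, it follows that $v$ is a prefix of $\langle a,n\rangle$, since neither word has a leading zero. As $v\in H$, the number $n$ is the width of $w$. Then $v\in G'$ by Lemma~\ref{lem:table}, again a contradiction.

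Conversely, suppose that $\alpha\in(0,1)\setminus\{\alpha_\infty\}$ lies in none of the intervals. Write $\alpha=0.a$ with an infinite word $a$ that does not end in $(T-1)^\omega$. No pair $(\lfloor T^j\alpha\rfloor,T^j)$ is in $J_1$, so all prefixes of $a$ lie in $K$. Since $\alpha\neq\alpha_\infty$, we get $a\in\#\sigma\beta^*\#\Gamma_0^\omega$. Let the second $\#$ of $a$ be letter number $n+1$. For $j\geq1$, the prefix of $\langle a,n\rangle$ of length $n+j$ lies in $H$. It also lies in $G'$, because otherwise $(\lfloor T^jD_n\alpha\rfloor,T^jD_n)$ would be in $J_2$. By Lemma~\ref{lem:table}, $a=w0^\omega$ for a table $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
With $J$ from Proposition~\ref{prop:cover}, put
$$R=J^+\cup\{([w],T^{|w|}):\ w\in\#\Gamma^*\}.$$
Every element of $\quo(J^+)$ has infinitely many representations by Lemma~\ref{lem:intervals}. The second part of $R$ represents each number $0.w$ with $w\in\#\Gamma^*$ exactly once. By Lemma~\ref{lem:intervals} and Proposition~\ref{prop:cover}, such a number belongs to $\quo(J^+)$ if and only if $w$ is not a table. So (Q3) has a positive answer for $R$ exactly when the machine never signals.
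\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $R$ consist of $J^+$, all pairs $(x,y)$ with $x\geq y\geq1$, the pair $(0,1)$, and one pair representing $\alpha_\infty$. Lemma~\ref{lem:intervals} and Proposition~\ref{prop:cover} give
$$\quo(R)=\Qp\setminus\{0.w:\ w\text{ is a table}\}.$$
This set equals $\Qp$ exactly when the machine never signals. The other two statements follow because $\Qp$ is itself an automatic set of rational numbers.
\end{proof}

\section{Proof of Theorem~\ref{thm:products}}\label{sec:products}

We use the sets $\cA,\cD,\cG$ of Section~\ref{sec:some} and the language $H$ from the proof of Proposition~\ref{prop:cover}.

For part (i), put $L=\#\Delta^*\#\Gamma^*$, and note that every table lies in $L$. Let $L'$ be the regular set of words over $\Gamma_0^2$ with upper track in $L0^*$ and lower track in $0^*L$. Let $\cC$ consist of the positive integers whose $T$-ary expansion either lies in $H\setminus G$ or does not lie in $L'$. This set is automatic. We claim that a positive integer $m$ satisfies $mD_n\in\cC$ for some $n\geq1$ if and only if $m$ is not of the form $[w]$ with a table $w$.

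First let $m=[w]$ with $w\in L$. By~\eqref{product}, the expansion of $mD_n$ is $\langle w,n\rangle$, which lies in $L'$. It lies in $H$ for exactly one $n$, and this $n$ is the width of $w$ if $w$ is a table. For this $n$ it lies in $G$ if and only if $w$ is a table, by Proposition~\ref{prop:product}. This proves the claim for such $m$.

For any other $m$, choose $n$ with $T^{n-1}>m$. The expansion of $mD_n$ consists of that of $Qm$, at least one zero, and that of $m$. Suppose that it lies in $L'$. The nonzero letters of the upper track form a prefix, and those of the lower track form a suffix. Neither of them can extend over the zero in the middle. So on the last block the upper track vanishes and the lower track is a word $w\in L$. This means $m=[w]$, contrary to our assumption. Hence $mD_n\in\cC$, and the claim is proved. The answer to question (i) is therefore positive exactly when the machine never signals.

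For part (ii), let $\pi$ be a prime factor of $q$ and consider the automatic set
$$\cS=\pi^2\cA\;\cup\;\pi^3\cD\;\cup\;\{z\geq1:\ \pi^4\mid z,\ z\notin\pi^5\cG\}.$$
A product of two elements of $\cS$ is divisible by $\pi^4$. As the elements of $\cA$, $\cD$ and $\cG$ are coprime to $\pi$, such a product lies outside $\cS$ if and only if it lies in $\pi^5\cG$. In that case its $\pi$-adic valuation is $5$, so one factor is in $\pi^2\cA$ and the other is in $\pi^3\cD$. By Proposition~\ref{prop:product}, such factors exist if and only if there is a table. So $\cS$ is closed under multiplication exactly when the machine never signals.\hfill\qed

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

We evaluate the polynomial at a sum $X+W$, where $X$ is a shifted copy of $D_n$ and $W$ encodes a word $w$. The term that is linear in $W$ then contains the product~\eqref{product}. We split the value into noninterfering terms, as is done for sums of digits by Lindstr\"om~\cite{Li97} and by Hare, Laishram and Stoll~\cite{HLS11}. As in~\cite{HLS11}, we first translate the argument to make all coefficients positive. An automaton cannot check that $X$ is large enough to keep the higher powers of $W$ away from the linear term. We therefore reserve certain digit positions to mark the place where these powers begin.

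Choose $h\in\N$ such that $P(x)=p(x+h)=a_dx^d+\dots+a_0$ has positive coefficients. Write $P(X+W)=V+E$, where
\begin{equation}\label{mainterm}
V=a_dX^d+a_{d-1}X^{d-1}+d\,a_dX^{d-1}W.
\end{equation}
Then $E$ is a sum of monomials $X^iW^j$ with $i\leq d-2$ and $i+j\leq d$. Their coefficients are positive integers with sum at most $P(2)$, and $X^{d-2}W^2$ is among them. Hence
\begin{equation}\label{errorterm}
X^{d-2}W^2\leq E\leq P(2)\,X^{d-2}W^2\qquad\text{if }1\leq W\leq X.
\end{equation}

We keep $\Gamma$, $g$ and $G$, but we change the base. In this section $Q$ is a power of $q$ with
\begin{equation}\label{newQ}
Q-1>2^d(g+1)^2P(2),
\end{equation}
we put $T=Q^{3d+1}$, and $[w]$ refers to this base $T$. For $w\in\#\Gamma^*$ of length $\ell$ and integers $n\geq1$ and $M\geq\ell$ we set
\begin{equation}\label{XW}
X=T^M(QT^n+1),\qquad W=Q^{d+1}[w].
\end{equation}
Let $\cA_1$ be the set of all numbers $h+X+W$ obtained in this way. The $T$-ary expansion of $X+W$ is $Q\,0^{n-1}\,1\,0^{M-\ell}$, followed by the letters of $w$ multiplied by $Q^{d+1}$. So $\cA_1$ is automatic.

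Let $z=\sum_{i=0}^{3d}z_iQ^i$, with $0\leq z_i<Q$, be a $T$-ary digit. We call it \textit{small} if $z_{3d}=0$, and we put
$$\varphi(z)=\left(\frac{z_{2d}}{c_{d-1}},\;\frac{z_{2d-1}}{c_{d-2}}\right),\qquad\text{where}\quad c_j=d\,a_d\binom{d-1}{j}.$$
We apply $\varphi$ to words letter by letter. Let $\cB$ be the set of positive integers whose $T$-ary expansion has a prefix $v$ that consists of small digits and satisfies $\varphi(v)\in0^*G0$. This set is automatic.

\begin{lem}\label{lem:poly}
Let $X,W$ be as in~\eqref{XW}. If $P(X+W)\in\cB$, then $w$ is a table of width $n$. The converse holds if $M\geq2\ell$.
\end{lem}

\begin{proof}
Expanding~\eqref{mainterm} gives
\begin{align*}
V={}&\sum_{j=0}^{d}a_d\binom dj Q^j\,T^{dM+jn}+\sum_{j=0}^{d-1}a_{d-1}\binom{d-1}{j}Q^j\,T^{(d-1)M+jn}\\
&+\sum_{j=0}^{d-1}c_j\,Q^{d+1+j}\,T^{(d-1)M+jn}\,[w].
\end{align*}
If we write out $[w]$ in base $T$, all terms belong to different powers of $Q$. Their coefficients are less than $Q$ by~\eqref{newQ}, so they are the nonzero $Q$-ary digits of $V$. Modulo $3d+1$, only the exponents $0,\dots,2d$ of $Q$ occur. Thus all $T$-ary digits of $V$ are small. The exponents $2d$ and $2d-1$ come only from the terms $j=d-1$ and $j=d-2$ of the last sum. Therefore $\varphi$ maps the $T$-ary expansion of $V$ to
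\begin{equation}\label{phiV}
0^{s}\,\langle w,n\rangle\,0^{s'},\qquad s'=(d-1)M+(d-2)n,
\end{equation}
for some $s\geq0$.

Next, we have $1\leq W\leq X$ and
$$QT^{M+n}\leq X\leq2QT^{M+n},\qquad Q^{d+1}T^{\ell-1}\leq W\leq(g+1)Q^{d+1}T^{\ell-1}.$$
With $e=(d-2)(M+n)+2\ell-2$, it follows from~\eqref{errorterm} and~\eqref{newQ} that
$$Q^{3d}T^e\leq E<(Q-1)Q^{3d}T^e.$$
Let $V_0$ be the least nonnegative residue of $V$ modulo $T^{e+1}$. Since the digits of $V$ are small, $V_0<Q^{3d}T^e$, and so
$$Q^{3d}T^e\leq V_0+E<T^{e+1}.$$
Consequently $P(X+W)$ and $V$ have the same digit of $T^i$ for every $i>e$, while the digit of $T^e$ in $P(X+W)$ is not small.

Suppose that $P(X+W)\in\cB$. A prefix of small digits ends before the digit of $T^e$, so it is also a prefix of the expansion of $V$. By~\eqref{phiV}, the word $\langle w,n\rangle0^{s'}$ begins with $u0$ for some $u\in G$. Since $u$ contains $(\#,\#)$, we have $n<\ell$, and then $\langle w,n\rangle$ does not contain the letter $0$. Neither does $u$, so $u=\langle w,n\rangle$. By Lemma~\ref{lem:table}, $w$ is a table of width $n$.

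Conversely, let $w$ be a table of width $n$ and let $M\geq2\ell$. Then $s'-1>e$. The digits of $P(X+W)$ down to that of $T^{s'-1}$ are therefore small, and $\varphi$ maps them to $0^s\langle w,n\rangle0\in0^*G0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:poly}, there is a $z\in\cA_1$ with $p(z)\in\cB$ if and only if the machine signals. It remains to merge $\cA_1$ and $\cB$ into one set.

Let $\lambda(z)$ be the number of $T$-ary digits of $z$. We can compute positive integers $C$ and $z^*$ such that $p(z)>0$ and $|\lambda(p(z))-d\lambda(z)|\leq C$ for all $z\geq z^*$. Choose an integer $k>(d+2)C$ with $T^{k-1}\geq z^*$, and put $\Lambda=(d^2+1)k$. The three sets
\begin{gather*}
U_0=\{k\},\qquad U_1=[dk-C,\;dk+C],\\
U_2=[d^2k-(d+1)C,\;d^2k+(d+1)C]
\end{gather*}
are disjoint subsets of $[k,\Lambda)$. Say that a positive integer $z$ has \textit{type} $i$ if the least nonnegative residue of $\lambda(z)$ modulo $\Lambda$ lies in $U_i$. Then $p$ maps numbers of type $0$ to numbers of type $1$, and numbers of type $1$ to numbers of type $2$.

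Let $\cS$ consist of the elements of $\cA_1$ of type $0$ and the elements of $\cB$ of type $1$. This set is automatic. If $z$ and $p(z)$ both lie in $\cS$, their types must be $0$ and $1$. So $z\in\cA_1$ and $p(z)\in\cB$, and the machine signals. Conversely, let $w$ be a table of width $n$. For all large $M$, the number $z=h+X+W$ satisfies $\lambda(z)=M+n+1$ and $p(z)\in\cB$. If we also take $M+n+1\equiv k\pmod\Lambda$, then $z$ and $p(z)$ lie in $\cS$. This proves Theorem~\ref{thm:poly}.
\end{proof}

\end{document}
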